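\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\euler}{\mathrm{e}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Short proofs for graphs of spectrally positive Bakry-\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"unch and Rose showed that spectrally positive Bakry-\'Emery curvature on a finite graph implies a Lichnerowicz estimate and finiteness of the fundamental group, and that a Kato condition implies a diameter bound, a Harnack inequality and a Buser inequality. We give short, self-contained proofs of these five results under the same hypotheses. A single step of the lazy random walk replaces the heat flow in the Bonnet-Myers argument, and one explicit function replaces the perturbation theory of Schr\"odinger semigroups. The exponential factors in the original constants disappear.
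\end{abstract}

\section{Introduction}

A graph with vertex degree at most $D$ and Bakry-\'Emery curvature at least $K>0$ has diameter at most $2D/K$ \cite{LMP}, spectral gap at least $K$ \cite{KKRT}, and finite fundamental group \cite{KMY}. M\"unch and Rose \cite{MR} extended such results to a curvature bound $\rho$ which varies from vertex to vertex and may be negative. For a finite graph with non-negative Laplacian $L$, they proved that
\[
H:=\tfrac12L+\rho\geq K>0
\]
suffices for the eigenvalue estimate and for finiteness of the fundamental group. From a Kato condition on $(\rho-K)_-$ at time $T$, they deduced a diameter bound as well as Harnack and Buser inequalities.

Apart from the eigenvalue estimate, their proofs rest on the Schr\"odinger semigroup $\euler^{-2tH}$. They dominate the gradient of the heat flow by this semigroup and show that it decays. In the Kato case, the decay comes from the perturbation theorems of \cite{SV,Voigt}. To bound distances, they integrate the flow over all times and show that it becomes constant in the limit. This scheme is that of \cite{LMP}, and it is still the one used in \cite[Section~2.2]{Chen}. We know of no other proof of the theorems of \cite{MR}.

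In this paper, we make three simplifications. First, the Lichnerowicz estimate follows in one line by testing $H\geq K$ with $\Gamma f$, without the Perron-Frobenius theorem. Second, we bound distances by comparing a function $f$ with $f-\eps Lf$. This is a pointwise computation which needs no evolution equation, integration or iteration. In particular, the two theorems on spectrally positive curvature are proved without any semigroup. Third, the Kato condition is used only to see that
\[
\eta=1+4\,(L+K/2)^{-1}(\rho-K)_-
\]
lies between $1$ and $2$ and is a supersolution for $H$. No perturbation theory is needed, and the factors $\euler^{KT/2}$ and $\euler^{KT}$ of \cite{MR} do not arise.

Several ideas are borrowed. The one-step argument is modelled on the Bonnet-Myers theorem for Ollivier curvature \cite[Proposition~23]{Ollivier}, in the lazy form of \cite{LLY}. We apply it to a weighted version of the resistance metric of \cite{FS,LMP}. The covering argument is from \cite{KMY}, and lifting the ground state of $H$ is from \cite{MR}. On manifolds, a Kato condition is turned into a bounded supersolution in \cite[Section~3.1]{CMT}, there by means of the perturbed semigroup. Our bound on the resolvent is standard, see \cite[Section~5]{RS}. Finally, the gradient estimate in Section~\ref{sec:grad} uses Bernstein's classical method, and the passage from it to the Harnack and Buser inequalities is the known one \cite{Ledoux,KKRT,MR}.

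\section{The setup}

\subsection{Graphs and variable curvature bounds}

Let $G=(V,w,m)$ be a weighted graph: $V$ is countable, $w\colon V\times V\to[0,\infty)$ is symmetric and vanishes on the diagonal, and $m\colon V\to(0,\infty)$. We write $x\sim y$ if $w(x,y)>0$, and put $q(x,y):=w(x,y)/m(x)$ and $\Deg(x):=\sum_yq(x,y)$. Throughout, $G$ is connected and locally finite, has at least two vertices, and satisfies
\[
D:=\sup_{x\in V}\Deg(x)<\infty.
\]
The degree is also bounded in each of the five results of \cite{MR}. The diameter refers to the combinatorial distance $d$, and $\langle f,g\rangle:=\sum_xm(x)f(x)g(x)$. For $f,g\colon V\to\R$, let
\[
Lf(x):=\sum_yq(x,y)(f(x)-f(y)),\qquad
\Gamma(f,g)(x):=\frac12\sum_yq(x,y)(f(y)-f(x))(g(y)-g(x)),
\]
and set $\Gamma f:=\Gamma(f,f)$ and $\Gamma_2f:=\Gamma(f,Lf)-\frac12L\Gamma f$. The definitions and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:trivial}
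(Lf)^2\leq2D\,\Gamma f,\qquad\Gamma f\leq2D\|f\|_\infty^2.
\end{equation}

\begin{definition}
Let $\rho\colon V\to\R$ and $n\in(0,\infty]$. The graph satisfies $CD(\rho,n)$ if $\Gamma_2f\geq\rho\,\Gamma f+\frac1n(Lf)^2$ for all $f$.
\end{definition}

At a vertex $x$, this inequality involves only the values of $f$ on the finite ball $B_2(x)$. Hence it makes no difference whether $f$ is required to be bounded. We only use the weakest case $n=\infty$. With $H:=\frac12L+\rho$, it reads
\begin{equation}\label{eq:CD}
H\Gamma f\leq\Gamma(f,Lf).
\end{equation}
Moreover,
\begin{equation}\label{eq:step}
(1-2\eps H)g(x)=\bigl(1-\eps\Deg(x)-2\eps\rho(x)\bigr)g(x)+\eps\sum_yq(x,y)g(y).
\end{equation}
If $\rho$ is bounded above and $\eps>0$ is small, all coefficients on the right are non-negative, so $1-2\eps H$ preserves pointwise inequalities.

\subsection{The Kato condition and an explicit supersolution}

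This subsection is not needed for Theorems~\ref{thm:lich}, \ref{thm:step} and~\ref{thm:pi}.

The operator $L$ is bounded on $\ell^\infty(V)$, and $D-L$ has non-negative coefficients. Therefore, the heat semigroup $P_t:=\euler^{-tL}=\euler^{-Dt}\euler^{t(D-L)}$ satisfies $P_tg\geq\euler^{-Dt}g$ for bounded $g\geq0$. As $P_t1=1$, it is a contraction of $\ell^\infty(V)$. We write $a_-:=\max\{-a,0\}$.

\begin{definition}
Let $K,T>0$. We say that $G$ satisfies the \emph{$(K,T)$-Kato condition} if $CD(\rho,\infty)$ holds for some $\rho$ such that $W:=(\rho-K)_-$ obeys
\[
k_T(W):=\sup_{j\in\N}\int_0^T\|P_t(W\wedge j)\|_\infty\,\drm t\leq\frac14\left(1-\euler^{-KT/2}\right).
\]
\end{definition}

This is the hypothesis of \cite{MR}. Replacing $\rho$ by $\rho\wedge K$ preserves $CD(\rho,\infty)$ and does not change $W$. Under the Kato condition, we therefore always take $\rho=K-W$.

\begin{lemma}\label{lem:eta}
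Under the $(K,T)$-Kato condition, $\rho$ is bounded and there is $\eta\colon V\to[1,2]$ with
\[
H\eta\geq K\qquad\text{and}\qquad H\eta\geq\tfrac78K\eta.
\]
\end{lemma}

\begin{proof}
Since $P_t(W\wedge j)\geq\euler^{-DT}(W\wedge j)$ for $t\leq T$, we have $T\euler^{-DT}W\leq k_T(W)$, so $W$ is bounded. Let
\[
v:=(L+K/2)^{-1}W=\int_0^\infty\euler^{-Kt/2}P_tW\,\drm t.
\]
Splitting the integral at the multiples of $T$ and using that $P_t$ is a contraction, we get
\[
0\leq v\leq\sum_{i\geq0}\euler^{-iKT/2}\,k_T(W)\leq\frac14.
\]
Thus $\eta:=1+4v$ takes values in $[1,2]$, and
\[
H\eta=2W-Kv+(K-W)\eta=(2-\eta)W+K(1+3v)\geq K(1+3v).
\]
For $0\leq v\leq\frac14$, we have both $1+3v\geq1$ and $1+3v\geq\frac78(1+4v)$.
\end{proof}

\section{Lichnerowicz estimate}

We begin with \cite[Theorem~3.1]{MR}.

\begin{theorem}\label{thm:lich}
Let $G$ be finite and satisfy $CD(\rho,\infty)$, and suppose that $H\geq K>0$ as a quadratic form. Then every positive eigenvalue $\lambda$ of $L$ satisfies $\lambda\geq K$.
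\end{theorem}

\begin{proof}
An eigenfunction $f$ for $\lambda$ is non-constant, so $\Gamma f$ is non-negative and not identically zero. By \eqref{eq:CD},
\[
K\langle\Gamma f,\Gamma f\rangle\leq\langle H\Gamma f,\Gamma f\rangle\leq\langle\Gamma(f,Lf),\Gamma f\rangle=\lambda\langle\Gamma f,\Gamma f\rangle.\qedhere
\]
\end{proof}

\section{A gradient estimate and the Harnack inequality}\label{sec:grad}

The next estimate is used only for the Harnack and Buser inequalities. We obtain it by taking $\eta$ as a barrier.

\begin{theorem}\label{thm:grad}
Under the $(K,T)$-Kato condition, $\Gamma P_tf\leq\|f\|_\infty^2/t$ for all bounded $f$ and all $t>0$.
\end{theorem}

\begin{proof}
Since $\rho$ is bounded, \eqref{eq:step} shows that $\euler^{-2tH}=\euler^{-t/\eps}\euler^{(t/\eps)(1-2\eps H)}$ preserves pointwise inequalities. Differentiating $s\mapsto\euler^{-2(t-s)H}F(s)$ thus gives the usual comparison principle for $C^1$ curves $F$ in $\ell^\infty(V)$:
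\begin{equation}\label{eq:comp}
(\partial_t+2H)F\leq0\quad\Longrightarrow\quad F(t)\leq\euler^{-2tH}F(0).
\end{equation}
Assume $\|f\|_\infty=1$ and put $u:=P_tf$, so that $u^2\leq1$. By \eqref{eq:CD} and the identity $L(u^2)=2uLu-2\Gamma u$,
\begin{equation}\label{eq:par}
(\partial_t+2H)\Gamma u\leq0,\qquad(\partial_t+2H)u^2=2\rho u^2-2\Gamma u.
\end{equation}
With $\eta$ from Lemma~\ref{lem:eta}, the function $F:=2t\Gamma u+u^2-\eta$ satisfies $F(0)\leq0$ and
\[
(\partial_t+2H)F\leq2\rho u^2-2K\leq0.
\]
Hence $F\leq0$, and so $2t\Gamma u\leq\eta\leq2$.
\end{proof}

We obtain \cite[Corollary~4.3]{MR} with $2\euler$ in place of $2\euler^{1+KT}$.

\begin{corollary}
Let $G$ be finite and satisfy the $(K,T)$-Kato condition. If $Lf=\lambda f$, then
\[
\|\Gamma f\|_\infty\leq2\euler\,\lambda\|f\|_\infty^2.
\]
\end{corollary}

\begin{proof}
If $\lambda=0$, then $f$ is constant. Otherwise, use $\Gamma P_tf=\euler^{-2\lambda t}\Gamma f$ and take $t=1/(2\lambda)$ in Theorem~\ref{thm:grad}.
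\end{proof}

\begin{remark}
We do not need the auxiliary estimates of \cite[Theorem~4.1]{MR}, but for bounded $\rho$ they also follow at once from \eqref{eq:comp} and \eqref{eq:par}. For part (i), take $F=\Gamma u$. For part (ii), replace $\rho$ by $-\rho_-$ and take $F=2t\Gamma u+u^2$. For part (iii), where $\rho\leq K$, take $F=K^{-1}(1-\euler^{-2Kt})\Gamma u+\euler^{-2Kt}u^2$.
\end{remark}

\section{Diameter bounds from one step of the random walk}

The following theorem gives both the diameter bound and the finiteness of the fundamental group. Its proof uses only \eqref{eq:trivial}, \eqref{eq:CD} and \eqref{eq:step}. The idea is that replacing $f$ by $f-\eps Lf$ shrinks the gradient bound by a factor of about $1-\eps\kappa$, while it moves each value by at most a constant times $\eps$.

\begin{theorem}\label{thm:step}
Let $G$ be finite or infinite and satisfy $CD(\rho,\infty)$ with $\rho$ bounded above. Suppose that $H\eta\geq\kappa\eta$ for some $\kappa>0$ and some $\eta\colon V\to[1,M]$, where $M<\infty$. Then
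\[
\diam G\leq\frac{2D\sqrt M}{\kappa}.
\]
In particular, $G$ is finite.
\end{theorem}

\begin{proof}
Fix $x,y\in V$ and let
\[
\delta:=\sup\{f(y)-f(x)\mid\Gamma f\leq\eta\}.
\]
This is finite, because $\Gamma f\leq M$ bounds the increment of $f$ along each edge of a fixed path from $x$ to $y$.

Let $\Gamma f\leq\eta$. By \eqref{eq:trivial}, we have $|Lf|\leq B:=\sqrt{2DM}$ and $\Gamma(Lf)\leq C:=2DB^2$. For all small $\eps>0$, independently of $f$, \eqref{eq:CD} and \eqref{eq:step} give
\begin{align*}
\Gamma(f-\eps Lf)&=\Gamma f-2\eps\Gamma(f,Lf)+\eps^2\Gamma(Lf)\\
&\leq(1-2\eps H)\Gamma f+C\eps^2\leq(1-2\eps H)\eta+C\eps^2\leq\theta^2\eta,
\end{align*}
where $\theta:=\sqrt{1-2\eps\kappa+C\eps^2}$. So $(f-\eps Lf)/\theta$ is admissible in the definition of $\delta$, whence
\[
f(y)-f(x)\leq\theta\delta+2\eps B.
\]
Taking the supremum over $f$ yields $(1-\theta)\delta\leq2\eps B$. Dividing by $\eps$ and letting $\eps\to0$, we get $\kappa\delta\leq2B$.

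Finally, $f=\sqrt{2/D}\;d(x,\cdot)$ satisfies $\Gamma f\leq1\leq\eta$. Hence $d(x,y)\leq\sqrt{D/2}\;\delta\leq2D\sqrt M/\kappa$.
\end{proof}

For constant $\rho=\kappa$ and $\eta=1$, this is the bound of \cite{LMP}, which is attained by hypercubes. In the Kato case, we obtain \cite[Theorem~5.1]{MR}, where the bound is $4D\euler^{KT/2}/K$.

\begin{corollary}\label{cor:diam}
Under the $(K,T)$-Kato condition, $G$ is finite and
\[
\diam G\leq\frac{16\sqrt2}{7}\cdot\frac DK<\frac{4D}K.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:eta}, Theorem~\ref{thm:step} applies with $M=2$ and $\kappa=7K/8$.
\end{proof}

\section{Finiteness of the fundamental group}

Let $X$ be the $2$-complex obtained from $G$ by attaching a disk to every cycle of length $3$ or $4$. As in \cite{KMY,MR}, the fundamental group of $G$ means $\pi_1(X)$. The next result is \cite[Theorem~6.1]{MR}.

\begin{theorem}\label{thm:pi}
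Let $G$ be finite and satisfy $CD(\rho,\infty)$, and suppose that $H$ is positive definite. Then the universal cover of $X$ is finite, and so is $\pi_1(X)$.
\end{theorem}

\begin{proof}
Let $\widetilde G$ be the $1$-skeleton of the universal cover, with weights and measure lifted along the covering map $\phi$. Since $\phi$ maps the neighbors of each vertex bijectively to the neighbors of its image, $\widetilde G$ has the same maximal degree as $G$, and $L$, $\Gamma$, $\Gamma_2$ commute with the pull-back $f\mapsto f\circ\phi$.

We recall why the curvature bound lifts. After deleting backtracks, a closed walk of length at most $4$ in $G$ is trivial or is a cycle of length $3$ or $4$. It is thus null-homotopic in $X$, and its lifts are closed. Hence $\phi$ is injective on every ball of radius $2$. On such a ball, every function therefore agrees with a pull-back, and so $\widetilde G$ satisfies $CD(\rho\circ\phi,\infty)$.

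Let $\kappa>0$ be the smallest eigenvalue of $H$. For small $\eps>0$, the matrix $1-2\eps H$ is non-negative and irreducible by \eqref{eq:step}. By the Perron-Frobenius theorem, its largest eigenvalue $1-2\eps\kappa$ has a strictly positive eigenvector $\eta$, which we scale so that $\min\eta=1$. Then $H\eta=\kappa\eta$, and this equation pulls back to $\widetilde G$. Theorem~\ref{thm:step}, applied with $\rho\circ\phi$ and $\eta\circ\phi$, shows that $\widetilde G$ is finite. Each fiber of $\phi$ is in bijection with $\pi_1(X)$, so this group is finite.
\end{proof}

We also recover the application given in \cite{MR}.

\begin{corollary}
If $G$ is finite and satisfies $CD(\rho,\infty)$ with $\rho\geq0$ and $\rho\not\equiv0$, then $\pi_1(X)$ is finite.
\end{corollary}

\begin{proof}
Both terms of $\langle Hf,f\rangle=\frac12\langle Lf,f\rangle+\langle\rho f,f\rangle$ are non-negative. If the first vanishes, then $f$ is constant, and if the second vanishes too, then $f=0$. So $H$ is positive definite.
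\end{proof}

\section{Buser's inequality under the Kato condition}

For finite $G$, let $\lambda_1$ be the smallest positive eigenvalue of $L$. The Cheeger constant is
\[
h:=\min\left\{\frac{|\partial U|}{\vol U}\;\middle|\;\emptyset\neq U\subset V,\ \vol U\leq\tfrac12\vol V\right\},
\]
where $|\partial U|:=\sum_{x\in U,\,y\notin U}w(x,y)$ and $\vol U:=\sum_{x\in U}m(x)$. Put $q_0:=\min_{x\sim y}q(x,y)$. In \cite[Theorem~7.2]{MR}, it is shown that $\lambda_1\leq ch^2$ with $c$ depending on $K$, $T$ and $q_0$. Inserting Theorem~\ref{thm:grad} into the argument of \cite{Ledoux,KKRT} removes the dependence on $K$ and $T$.

\begin{theorem}
Under the $(K,T)$-Kato condition, $\lambda_1\leq21\,h^2/q_0$.
\end{theorem}

\begin{proof}
The graph is finite by Corollary~\ref{cor:diam}. Let $U$ attain $h$ and put $u_s:=P_s1_U$. Theorem~\ref{thm:grad}, applied to $1_U-\frac12$, gives $\Gamma u_s\leq1/(4s)$. Hence $|u_s(x)-u_s(y)|\leq(2q_0s)^{-1/2}$ for $x\sim y$, and
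\[
\langle1_U-u_t,1_U\rangle=\int_0^t\langle Lu_s,1_U\rangle\,\drm s
=\int_0^t\sum_{x\in U,\,y\notin U}w(x,y)\bigl(u_s(x)-u_s(y)\bigr)\,\drm s\leq|\partial U|\sqrt{2t/q_0}.
\]
The component of $1_U$ orthogonal to the constants has squared norm $\vol U\,(1-\vol U/\vol V)\geq\frac12\vol U$. Expanding in eigenfunctions, we get
\[
\langle1_U-u_t,1_U\rangle\geq\tfrac12\left(1-\euler^{-\lambda_1t}\right)\vol U.
\]
With $t=1/\lambda_1$, the two bounds give $q_0\lambda_1\leq8(1-\euler^{-1})^{-2}h^2\leq21h^2$.
\end{proof}

\end{document}
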